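\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\title{A Counting Proof of the Representation Theorem for Alt's Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosoya (2021) proved that an Alt's system on a Hausdorff, separable, and path-connected space has a continuous utility function exactly when it satisfies consistency, the crossover axiom, and continuity. We give a short, self-contained proof that works on every connected space. A utility difference is obtained by counting how many small improvements fit between two alternatives. We also give short proofs of Hosoya's criteria for this utility function to be concave and to be continuously differentiable.
\end{abstract}

\section{Introduction}
In the theory of Alt (1936), an individual compares changes between alternatives, and a utility function must reproduce these comparisons through its differences. Shapley (1975) found that three axioms suffice for the existence of such a function on a real interval. Hosoya (2021) proved the same on Hausdorff, separable, and path-connected spaces, and on this basis axiomatized concave utility by a form of Gossen's first law. Almost all of the work in that axiomatization lies in the existence theorem.

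The earlier proofs known to us take one of two routes. The first builds a scale inside the space of alternatives: one constructs equally spaced sequences, bisects them repeatedly, proves that the resulting grid is order-dense, and extends the representation from the grid. The second defines a partial addition of differences, verifies its algebraic and Archimedean properties, and applies an embedding theorem of H\"older's type.

In this paper, we prove the existence theorem (Theorem 1) with neither a grid nor an addition of differences. Fix a small improvement $r$, and count how many points can be placed between two alternatives so that each improves on the previous one by at least $r$. The crossover axiom shows that this count is monotone in the strength of the change between the two alternatives. Cutting and joining sequences shows that it is additive up to an error of one. After normalization, this error vanishes in the limit, and what remains is the utility difference. The method is modeled on the construction of invariant measure by Haar (1933) and Weil (1940). Beyond elementary facts on connected sets, it needs only Tychonoff's theorem.

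For completeness, we also prove the other two theorems of Hosoya (2021). The criterion for concavity (Theorem 2) reduces to a classical fact on midpoints. For the criterion for differentiability (Theorem 3), we replace a continuation argument along indifference surfaces by a computation in one tangent space.

Section 2 contains the definitions and statements, together with the proof of Theorem 2. Section 3 compares our argument with earlier ones and records what it borrows. Theorems 1 and 3 are proved in the appendix.

\section{Results}
\subsection{Preliminaries: Alt's System}
An \textbf{Alt's system} on a nonempty set $X$ is a complete and transitive relation $\ge$ on $X^2$.\footnote{Completeness and transitivity are not written in Hosoya's definition, but he uses both from his subsection 2.2 onward. They are part of the intended meaning: on $\mathbb{R}^2$, the coordinatewise comparison of $x-y$ with $z-w$ satisfies the three axioms below and has no representation.} We write an element of $X^2$ as $p=[x,y]$, read it as the change from $y$ to $x$, and put $\bar p=[y,x]$. The strict and symmetric parts of $\ge$ are denoted by $>$ and $\approx$. A function $u:X\to\mathbb{R}$ \textbf{represents} the system if, for all $x,y,z,w\in X$,
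\[[x,y]\ge[z,w]\Leftrightarrow u(x)-u(y)\ge u(z)-u(w).\]
We write $x\succsim y$ for $[x,y]\ge[y,y]$. The strict and symmetric parts of $\succsim$ are $\succ$ and $\sim$.

\subsection{Axioms}
\textbf{Definition 1}. An Alt's system on a topological space $X$ satisfies
\begin{itemize}
\item \textbf{consistency} if $x\succsim y\Leftrightarrow[x,z]\ge[y,z]$ for all $x,y,z$;
\item the \textbf{crossover axiom} if $[x,y]\approx[z,w]\Leftrightarrow[x,z]\approx[y,w]$ for all $x,y,z,w$;
\item \textbf{continuity} if $\ge$ is a closed subset of $X^4$.
\end{itemize}

Under consistency, $\succsim$ inherits completeness and transitivity from $\ge$. Applying the crossover axiom to $[x,y]\approx[x,y]$ gives $[x,x]\approx[y,y]$, so we may write $\mathbf{0}$ for any pair $[x,x]$. The first two axioms then give
\begin{equation}\label{SIGN}
x\succsim y\Leftrightarrow[x,y]\ge\mathbf{0}\Leftrightarrow\mathbf{0}\ge[y,x].
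\end{equation}

\subsection{Result for Existence}
\textbf{Theorem 1}. An Alt's system on a connected topological space $X$ has a continuous representation if and only if it satisfies consistency, the crossover axiom, and continuity. If $u$ and $v$ are two continuous representations, then $v=\lambda u+\mu$ for some $\lambda>0$ and $\mu\in\mathbb{R}$.

\vspace{12pt}
Path-connected spaces are connected, so this contains Theorem 1 of Hosoya (2021). The proof occupies subsections A.1 and A.2.

\subsection{Result for Concavity}
\textbf{Definition 2}. An Alt's system on a convex set $X$ satisfies \textbf{generalized Gossen's first law} if $[z,x]\ge[y,z]$ whenever $x,y\in X$ and $z=\frac12(x+y)$. It satisfies the \textbf{strong} form of this law if, moreover, $[z,x]>[y,z]$ for $x\ne y$.

\vspace{12pt}
\noindent
\textbf{Theorem 2}. Let $u$ be a continuous representation of an Alt's system on a convex subset $X$ of a topological vector space. Then generalized Gossen's first law is equivalent to the concavity of $u$, and its strong form is equivalent to the strict concavity of $u$.

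\vspace{12pt}
\noindent
\textbf{Proof}. The law says that $2u(\frac12(x+y))\ge u(x)+u(y)$, and the strong form says that this inequality is strict for $x\neq y$. Hence they follow from concavity and strict concavity, respectively.

For the converse, fix $x,y\in X$ and let
\[h(t)=u((1-t)x+ty)-(1-t)u(x)-tu(y),\qquad 0\le t\le 1.\]
This function is continuous and vanishes at $0$ and $1$. The law gives $2h(t)\ge h(t-\varepsilon)+h(t+\varepsilon)$ for $0<t<1$ and small $\varepsilon>0$. If $\min h<0$, this fails at the smallest minimizer of $h$. Thus $h\ge0$. Under the strong form with $x\ne y$, the inequality is strict, so $h$ has no interior minimizer, and $h(t)>0$ for $0<t<1$. $\blacksquare$

\subsection{Result for Differentiability}
Here $X$ is the nonnegative orthant $\mathbb{R}^n_+$ or its interior $\mathbb{R}^n_{++}$, and $e=(1,\dots,1)$.

\vspace{12pt}
\noindent
\textbf{Definition 3}. An Alt's system on $X$ is \textbf{monotone} if $x\succ y$ whenever $x_i>y_i$ for all $i$. It satisfies \textbf{Debreu's smoothness} if $I=\{(x,y)\in\mathbb{R}^{2n}_{++}\mid x\sim y\}$ is a $C^1$ submanifold of $\mathbb{R}^{2n}$ of dimension $2n-1$.

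\vspace{12pt}
\noindent
\textbf{Definition 4}. Consider a monotone Alt's system with a continuous representation. For $0<\alpha<\beta$, the intermediate value theorem gives a unique $m=m(\alpha,\beta)>0$ with $[me,(\beta-\alpha)e]\approx[(\beta+\alpha)e,me]$. The system satisfies \textbf{line smoothness} if, for each $\beta>0$, $(\beta-m(\alpha,\beta))/\alpha\to0$ as $\alpha\downarrow0$.

\vspace{12pt}
\noindent
\textbf{Theorem 3}. Let $u$ be a continuous representation of a monotone Alt's system on $X$ that satisfies generalized Gossen's first law. Then Debreu's smoothness and line smoothness both hold if and only if $u$ is $C^1$ with nowhere vanishing derivative on $\mathbb{R}^n_{++}$.

\section{Remarks}
Hosoya's (2021) proof of Theorem 1 has seven lemmas. It invokes the ordinal representation theorem of Debreu (1954) to obtain an Archimedean property, constructs nested dyadic grids with separate treatment of their ends, proves that they are order-dense, and uses paths to approximate arbitrary alternatives by grid points, up to indifference. Our proof has no ordinal utility function, midpoints, grid, or extension step. The place of the Archimedean property is taken by Lemma 2, whose proof consists of noting that one set is open and closed.

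Our contribution is the proof, rather than the weaker assumption on $X$. Caldini (2023) has extended Shapley's argument to connected and separable spaces. Wakker (1988, Theorem 5.3) treats connected spaces under a different list of axioms that includes a concatenation axiom. He follows the algebraic approach of Krantz et al. (1971); for algebraic axiomatizations, see also Suppes and Winet (1955) and K\"obberling (2006). A reduction of Theorem 1 to such results would leave the construction of the utility function inside the cited theorem. In Krantz et al., that construction passes from differences to an ordered local semigroup, and then through an embedding theorem for these semigroups. Here Lemma 3 and one limit replace both stages. The price is the use of Tychonoff's theorem, although the last step of the proof shows that the limit is an ordinary limit of a sequence.

Several ingredients are borrowed. Measuring by counting small units goes back at least to H\"older (1901), and a limit of ratios of counts is used in chapter 2 of Krantz et al. (1971), where an addition is already available. Normalized covering numbers are due to Haar (1933), and the passage to their limit by compactness follows Weil (1940). Parts (i) and (ii) of Lemma 1 are standard, and (ii) is a case of Hosoya's Lemma 2. Part (iii) is in the spirit of Eilenberg (1941), and Lemma 2 is the usual chain argument for connected spaces. The double use of the crossover axiom in Lemma 3 also occurs, for equally spaced sequences, in the proof of Hosoya's Lemma 5. Theorem 2 is essentially the theorem of Jensen (1906) on midpoint concavity. What we have not found in the literature is the direct application of the counting argument to an Alt's system, with steps that are only bounded below and need not be equal.

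The proof of Theorem 1 uses continuity in only one variable at a time. It is enough that, for each $y\in X$ and $q\in X^2$, each of the four conditions $[t,y]\ge q$, $q\ge[t,y]$, $[y,t]\ge q$, and $q\ge[y,t]$ defines a closed set of points $t$.

Finally, Hosoya derives Theorem 3 from his Lemma 8, which concerns smooth preferences without any concavity. Our proof is shorter because it exploits the concavity assumed in Theorem 3. It does not reprove that lemma.

\appendix
\section{Proofs}
In Lemmas 1--3, $X$ is connected and $\ge$ satisfies the three axioms of Definition 1. By continuity and completeness, weak comparisons define closed sets and strict comparisons define open sets.

\subsection{Proofs of Two Lemmas on Connectedness}
\textbf{Lemma 1}.
\begin{enumerate}[(i)]
\item If $x\succ y$, then $x\succ t\succ y$ for some $t$.
\item If $[x,y]\ge q\ge\mathbf{0}$, then $q\approx[t,y]$ for some $t$ with $x\succsim t\succsim y$.
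\item $p\ge q$ if and only if $\bar q\ge\bar p$.
\end{enumerate}

\noindent
\textbf{Proof}. (i) The nonempty closed sets $\{t\mid t\succsim x\}$ and $\{t\mid y\succsim t\}$ are disjoint, so they do not cover $X$.

(ii) The closed sets $\{t\mid[t,y]\ge q\}\ni x$ and $\{t\mid q\ge[t,y]\}\ni y$ cover $X$, so they have a common point $t$. Consistency gives $x\succsim t\succsim y$.

(iii) By the crossover axiom and the symmetry of $\approx$,
\[[x,y]\approx[z,w]\Leftrightarrow[y,w]\approx[x,z]\Leftrightarrow[y,x]\approx[w,z].\]
Thus $p\approx q\Leftrightarrow\bar p\approx\bar q$, and it remains to rule out that $p>q$ and $\bar p>\bar q$ hold together. Suppose they do. By (\ref{SIGN}), after replacing $p,q$ by $\bar p,\bar q$ if necessary, we have $q\ge\mathbf{0}$, and hence $\mathbf{0}\ge\bar p$. Write $p=[x,y]$. The closed set
\[A=\{t\mid q\ge[t,y]\mbox{ and }[y,t]\ge\bar p\}\]
contains $y$ but not $x$. Both comparisons are strict on $A$, because $[t,y]\approx q$ would give $[y,t]\approx\bar q<\bar p$, and $[y,t]\approx\bar p$ would give $[t,y]\approx p>q$. So $A$ is also open, contrary to connectedness. $\blacksquare$

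\vspace{12pt}
By consistency and (iii), $[x,y]$ is strictly increasing in $x$ and strictly decreasing in $y$ with respect to $\succsim$.

Call $f:X^2\to[0,\infty]$ a \textbf{gauge} if it is monotone and satisfies the triangle inequality, that is, if for all $p,q\in X^2$ and $x,y,z\in X$,
\[p\ge q\Rightarrow f(p)\ge f(q),\qquad f(x,z)\le f(x,y)+f(y,z).\]
For $r>\mathbf{0}$ and $s\in X$, the set $U_r(s)=\{t\mid r>[s,t]\mbox{ and }r>[t,s]\}$ is an open neighborhood of $s$.

\vspace{12pt}
\noindent
\textbf{Lemma 2}. Let $f$ be a gauge and $r>\mathbf{0}$. For each $p\in X^2$, there is a positive integer $n$ with $f(p)\le nf(r)$.

\vspace{12pt}
\noindent
\textbf{Proof}. Fix $y$, and let $B$ be the set of all $x$ such that $f(x,y)\le nf(r)$ for some positive integer $n$. If $t\in U_r(s)$, then $f(s,t)$ and $f(t,s)$ are at most $f(r)$, so $s\in B\Leftrightarrow t\in B$ by the triangle inequality. Hence $B$ is open and closed. Since $y\in B$, we get $B=X$. $\blacksquare$

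\subsection{Proof of Theorem 1}
Let $r>\mathbf{0}$. An \textbf{$r$-ladder} for $[x,y]$ is a finite, possibly empty, sequence $t_1,\dots,t_m$ in $X$ such that
\[x\succsim t_i\succsim y\quad(1\le i\le m),\qquad[t_{i+1},t_i]\ge r\quad(1\le i<m).\]
Its terms are strictly increasing in preference. Let $N_r(x,y)$ be the supremum of the lengths $m$ of these ladders.

\vspace{12pt}
\noindent
\textbf{Lemma 3}. $N_r$ is a finite-valued gauge, and
\begin{equation}\label{JOIN}
N_r(x,y)+N_r(y,z)\le N_r(x,z)+1\quad\mbox{if }x\succsim y\succsim z.
\end{equation}

\noindent
\textbf{Proof}. \textit{Monotonicity.} Let $[x,y]\ge[z,w]$, and let $t_1,\dots,t_m$ be a ladder for $[z,w]$. Since $[x,y]\ge[t_i,w]\ge\mathbf{0}$, Lemma 1(ii) gives $s_i$ with $x\succsim s_i\succsim y$ and $[s_i,y]\approx[t_i,w]$. By the crossover axiom, $[s_i,t_i]\approx[y,w]$ for every $i$. Hence $[s_{i+1},t_{i+1}]\approx[s_i,t_i]$, and a second application yields
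\[[s_{i+1},s_i]\approx[t_{i+1},t_i]\ge r.\]
So $s_1,\dots,s_m$ is a ladder for $[x,y]$.

\textit{Triangle inequality.} In a ladder for $[x,z]$, the terms with $y\succsim t_i$ form an initial segment. This segment is a ladder for $[y,z]$, and the remaining terms form a ladder for $[x,y]$.

\textit{Finiteness.} A ladder $t_1,t_2,t_3$ for the pair $r$ itself would give $r\ge[t_3,t_1]>[t_2,t_1]\ge r$. Hence $N_r(r)\le2$, and $N_r$ is finite everywhere by Lemma 2.

\textit{Inequality (\ref{JOIN}).} Take longest ladders $s_1,\dots,s_l$ for $[y,z]$ and $t_1,\dots,t_m$ for $[x,y]$; both are nonempty. Then $s_1,\dots,s_{l-1},t_1,\dots,t_m$ is a ladder for $[x,z]$, because $[t_1,s_{l-1}]\ge[s_l,s_{l-1}]\ge r$ when $l\ge2$. $\blacksquare$

\vspace{12pt}
We turn to the theorem. A system with a continuous representation plainly satisfies the three axioms, so assume the axioms. If all alternatives are indifferent, then $p\approx\mathbf{0}$ for all $p$, the representations are exactly the constant functions, and the theorem holds. Otherwise, fix $a\succ b$.

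\vspace{12pt}
\noindent
\textit{Step 1: the limit.} For each $k\ge1$, Lemma 1(i) provides points $a=c_k\succ\dots\succ c_0=b$, depending on $k$. Let $r_k>\mathbf{0}$ be a least one of the $k$ steps $[c_i,c_{i-1}]$. Then $k<N_{r_k}(a,b)<\infty$. Put
\[d_k=\frac{N_{r_k}}{N_{r_k}(a,b)}.\]
The product space $[0,\infty]^{X^2}$ is compact by Tychonoff's theorem, so a subnet of $(d_k)$ converges pointwise to some $d$. Sums and weak inequalities in $[0,\infty]$ pass to limits, and after normalization the error in (\ref{JOIN}) is less than $1/k$. Therefore $d$ is a gauge, $d(a,b)=1$, and
\begin{equation}\label{ADD}
d(x,z)=d(x,y)+d(y,z)\quad\mbox{if }x\succsim y\succsim z.
\end{equation}
Lemma 2 with $r=[a,b]$ shows that $d$ is finite. Lemma 2 with $p=[a,b]$ shows that $d(r)>0$ for every $r>\mathbf{0}$. By (\ref{ADD}), $d(\mathbf{0})=0$, and so $d(p)=0$ whenever $\mathbf{0}\ge p$.

\vspace{12pt}
\noindent
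\textit{Step 2: the representation.} Define $u(x)=d(x,b)-d(b,x)$. Let $x\succsim y$. In each of the cases $x\succsim y\succsim b$, $x\succsim b\succsim y$, and $b\succsim x\succsim y$, equation (\ref{ADD}) for that triple reads $u(x)-u(y)=d(x,y)$. Consequently, for every pair $p=[x,y]$,
\begin{equation}\label{DIFF}
u(x)-u(y)=d(p)-d(\bar p).
\end{equation}
If $p\ge q$, then by monotonicity and Lemma 1(iii),
\[d(p)\ge d(q),\qquad d(\bar q)\ge d(\bar p).\]
In view of (\ref{DIFF}), $u$ represents $\ge$ provided that one of these two inequalities is strict whenever $p>q$. There are three cases.
\begin{itemize}
\item If $p=[x,y]>q\ge\mathbf{0}$, then $q\approx[t,y]$ with $x\succ t\succsim y$ by Lemma 1(ii) and consistency. So $d(p)=d(x,t)+d(q)>d(q)$.
\item If $\mathbf{0}\ge p>q$, then $\bar q>\bar p\ge\mathbf{0}$, and the first case gives $d(\bar q)>d(\bar p)$.
\item If $p>\mathbf{0}>q$, then $d(p)>0=d(q)$.
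\end{itemize}

\noindent
\textit{Step 3: continuity.} By (\ref{ADD}), $kd(r_k)\le\sum_{i=1}^kd(c_i,c_{i-1})=1$. Hence (\ref{DIFF}) gives $|u(t)-u(s)|\le d(r_k)\le1/k$ for all $t\in U_{r_k}(s)$. Thus $u$ is continuous at every $s$.

\vspace{12pt}
\noindent
\textit{Step 4: uniqueness.} Let $v$ be a continuous representation. After a positive affine transformation, $v(b)=0$ and $v(a)=1$. Let $\delta_k$ be the difference that $v$ assigns to $r_k$. By the choice of $r_k$, we have $0<\delta_k\le1/k$. Because $v(X)$ is an interval,
\[N_{r_k}(x,y)=1+\left\lfloor\frac{v(x)-v(y)}{\delta_k}\right\rfloor\quad\mbox{if }x\succsim y.\]
For such $x,y$, it follows that
\[v(x)-v(y)=\lim_{k\to\infty}\frac{N_{r_k}(x,y)}{N_{r_k}(a,b)}=d(x,y)=u(x)-u(y).\]
Since $u(b)=v(b)=0$, we conclude that $v=u$. $\blacksquare$

\subsection{Proof of Theorem 3}
By Theorem 2, $u$ is concave. We use the following facts on a real-valued concave function on an open convex subset of $\mathbb{R}^n$ (Rockafellar, 1970, Theorems 10.4, 23.1, and 25.2, and Corollary 25.5.1). It is locally Lipschitz and has finite one-sided directional derivatives $u'(x;h)$. It is differentiable at $x$ if $u'(x;\cdot)$ is linear. If it is differentiable everywhere, then it is $C^1$.

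The function $g(\beta)=u(\beta e)$ is concave and strictly increasing for $\beta>0$, so its one-sided derivatives satisfy $g'_-(\beta)\ge g'_+(\beta)>0$. The number $m=m(\alpha,\beta)$ satisfies $2g(m)=g(\beta-\alpha)+g(\beta+\alpha)$, and hence $\beta-\alpha<m\le\beta$. Expanding both sides at $\beta$ as $\alpha\downarrow0$, we obtain
\[2g'_-(\beta)(\beta-m)=(g'_-(\beta)-g'_+(\beta))\alpha+o(\alpha).\]
Thus line smoothness is equivalent to the differentiability of $g$.

If $u$ is $C^1$ with nowhere vanishing derivative on $\mathbb{R}^n_{++}$, then $g$ is differentiable and $I$ is a regular level set of $(x,y)\mapsto u(x)-u(y)$. So both smoothness conditions hold.

Now assume both conditions, and fix $x\in\mathbb{R}^n_{++}$. By monotonicity and the intermediate value theorem, $x\sim y$ for some $y=\beta e$ with $\beta>0$. Let $T\subset\mathbb{R}^{2n}$ be the tangent space of $I$ at $(x,y)$. Each $(h,\tilde h)\in T$ is the velocity of a $C^1$ curve in $I$ through $(x,y)$, along which $u(x+sh+o(s))=u(y+s\tilde h+o(s))$. Since $u$ is locally Lipschitz,
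\[u'(x;h)=u'(y;\tilde h)\quad\mbox{for all }(h,\tilde h)\in T.\]
As $u'(y;e)=g'(\beta)>0=u'(x;0)$, the vector $(0,e)$ lies outside the hyperplane $T$. Hence there is a linear function $\ell$ such that $(h,\ell(h)e)\in T$ for all $h\in\mathbb{R}^n$. Because $g$ is differentiable,
\[u'(x;h)=u'(y;\ell(h)e)=g'(\beta)\ell(h),\]
which is linear in $h$. So $u$ is differentiable at every point of $\mathbb{R}^n_{++}$, and is therefore $C^1$ there. Finally, concavity and monotonicity give $Du(x)e\ge u(x+e)-u(x)>0$. $\blacksquare$

\section*{References}

\begin{description}
\item{[1]} Alt, F. 1936. \"Uber die Messbarkeit des Nutzens. Zeitschrift f\"ur National\"okonomie 7, 161-169.

\item{[2]} Caldini, G. 2023. On the Notion of Measurable Utility on a Connected and Separable Topological Space: An Order Isomorphism Theorem. arXiv:2301.01271.

\item{[3]} Debreu, G. 1954. Representation of a Preference Ordering by a Numerical Function. In: Thrall, R. M., Coombs, C. H., Davis, R. L. (Eds.) Decision Processes. Wiley, New York, 159-165.

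\item{[4]} Eilenberg, S. 1941. Ordered Topological Spaces. Amer. J. Math. 63, 39-45.

\item{[5]} Haar, A. 1933. Der Massbegriff in der Theorie der kontinuierlichen Gruppen. Ann. of Math. 34, 147-169.

\item{[6]} H\"older, O. 1901. Die Axiome der Quantit\"at und die Lehre vom Mass. Ber. Verh. K\"onigl. S\"achs. Ges. Wiss. Leipzig, Math.-Phys. Cl. 53, 1-64.

\item{[7]} Hosoya, Y. 2021. An Axiom for Concavifiable Preferences in View of Alt's Theory. arXiv:2102.07237.

\item{[8]} Jensen, J. L. W. V. 1906. Sur les fonctions convexes et les in\'egalit\'es entre les valeurs moyennes. Acta Math. 30, 175-193.

\item{[9]} K\"obberling, V. 2006. Strength of Preference and Cardinal Utility. Econ. Theory 27, 375-391.

\item{[10]} Krantz, D. H., Luce, R. D., Suppes, P., Tversky, A. 1971. Foundations of Measurement, Vol. 1. Academic Press, New York.

\item{[11]} Rockafellar, R. T. 1970. Convex Analysis. Princeton University Press, Princeton.

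\item{[12]} Shapley, L. S. 1975. Cardinal Utility from Intensity Comparisons. Report R-1683-PR, The Rand Corporation, Santa Monica.

\item{[13]} Suppes, P., Winet, M. 1955. An Axiomatization of Utility Based on the Notion of Utility Differences. Management Science 1, 259-270.

\item{[14]} Wakker, P. 1988. The Algebraic versus the Topological Approach to Additive Representations. J. Math. Psychol. 32, 421-435.

\item{[15]} Weil, A. 1940. L'int\'egration dans les groupes topologiques et ses applications. Hermann, Paris.
\end{description}

\end{document}
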